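# Solvability of Invariant Differential Systems – Rank One Symmetric Spaces and Their Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A linear differential system with constant coefficients has a smooth solution whenever its right-hand side satisfies the algebraic compatibility conditions. Olbrich and Palmirotta conjectured that the same holds for invariant systems between homogeneous vector bundles on a Riemannian symmetric space of noncompact type, and proved it for the hyperbolic plane. We prove the conjecture for every symmetric space of rank one and every product of such spaces, with no restriction on the bundles or on the system. Two facts are combined: (i) the obstruction to solvability vanishes for generic values of the Casimir operators and cannot be concentrated on the remaining, critical, values; (ii) the smooth sections of a homogeneous bundle on such a product form an injective module over the algebra generated by the Casimir operators. Irreducible factors of higher rank are not covered.

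*2020 Mathematics Subject Classification:* 43A85; 22E46; 35N10; 58J70

## 1 Introduction

The first question about a linear differential system $Df=g$ is to know which right-hand sides are admissible. Every operator $D'$ with $D'D=0$ yields a necessary condition $D'g=0$. For constant coefficients on a convex open set, these conditions are sufficient, by the theorem of Ehrenpreis, Malgrange and Palamodov [3, 13, 18]. For variable coefficients they need not be, even for an operator invariant under a transitive group, as Lewy's operator shows. Riemannian symmetric spaces $X=G/K$ of noncompact type are the natural curved spaces on which the flat theorem is expected to survive.

Helgason proved that every non-zero invariant operator on scalar functions on $X$ is surjective [5]. Oshima, Saburi and Wakayama studied the fundamental principle in the scalar setting [17]. On vector bundles, invariant operators no longer commute. The vanishing theorem of Kashiwara and Schmid [9, 10], which builds on [19], settles the elliptic systems attached to Harish-Chandra modules. For arbitrary invariant systems, solvability was conjectured by Olbrich and Palmirotta [16]. They follow Hörmander's proof of the flat theorem, which requires an explicit description of the Fourier transforms of compactly supported sections. They obtain the conjecture for the hyperbolic plane $\mathbb H^2$, with partial results for $\mathbb H^3$ and for products of hyperbolic planes. We know of no space other than $\mathbb H^2$ for which it had been established.

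Our approach has a parallel in another subject. In his classification of conformally equivariant quantizations, Michel [14], following Lecomte [11], regards the obstruction to quantization as a cocycle depending on a weight. Casimir operators show that it is trivial for generic weights. Michel proves that triviality passes to a special weight under a condition involving that weight alone, namely the absence of an invariant operator. We keep from this scheme the distinction between generic and special values, with the eigenvalues of the Casimir operators in the role of the weight. A generic splitting shows that a polynomial in these operators annihilates the obstruction to solvability. The polynomial can then be cancelled, because the obstruction also vanishes on its zero set. In rank one this set is finite and the theorem of Kashiwara and Schmid applies to it. This gives our first main result: the conjecture holds on all real, complex, quaternionic and octonionic hyperbolic spaces (Theorem 3.3).

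On a product, the critical set has components of positive dimension, and a further analytic input is needed. We construct, on any ball of a rank one space, a right inverse of the wave operator which commutes with time translations and uses only a bounded interval of time. It transfers systems of Casimir operators to systems with constant coefficients, and proves the injectivity statement (ii) above (Theorem 4.3). An induction on the dimension of the critical set then gives our second main result: the conjecture holds on every product of rank one spaces (Theorem 4.4). The use of plane waves goes back to John [8], and the passage from balls to the whole space follows Malgrange [12].

Section 2 translates the problem into cohomology and isolates the passage from generic to critical values. Section 3 treats rank one. Section 4 treats products and ends with two consequences and an example. Section 5 describes what remains open.

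Lie algebras are complexified. A *module* is a $(\mathfrak g,K)$-module, and $\operatorname{Hom}$ and $\operatorname{Ext}$ refer to this category unless a ring is indicated. Outer tensor products are written $\boxtimes$. Spaces of smooth sections carry their Fréchet topology, and $\hat\otimes$ is the completed tensor product.

## 2 On the solvability of invariant systems

### 2.1 Definition of invariant systems

Let $G$ be a connected linear semisimple Lie group without compact factors, $K$ a maximal compact subgroup, $\mathfrak g=\mathfrak k\oplus\mathfrak p$ the Cartan decomposition, and $X=G/K$. A finite-dimensional representation $\tau$ of $K$ defines a homogeneous bundle $E_\tau$. Its sections are the smooth maps $f:G\to\tau$ with $f(gk)=\tau(k)^{-1}f(g)$. An *invariant system* is a $G$-invariant differential operator
$$D:C^\infty(X,E_\gamma)\to C^\infty(X,E_\tau).$$

**Definition 2.1.** A *compatibility operator* for $D$ is an invariant system $D_0$ such that $D_0D=0$ and every invariant system $D'$ with $D'D=0$ has the form $D''D_0$, with $D''$ invariant. The system $D$ is *solvable* if $\operatorname{im}D=\ker D_0$.

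The conjecture of [16] asserts that every invariant system is solvable.

### 2.2 Invariant systems and cohomology

Put $P_\tau=U(\mathfrak g)\otimes_{U(\mathfrak k)}\tau^*$. Since $\operatorname{Hom}(P_\tau,V)=(V\otimes\tau)^K$, this module is projective, and every finitely generated module is a quotient of some $P_\tau$. Finitely generated modules are Noetherian, so they have resolutions by modules of this form.

Let $\mathcal E$ be the module of right $K$-finite smooth functions on $G$. Then
$$\operatorname{Hom}(P_\tau,\mathcal E)=C^\infty(X,E_\tau),$$
and the invariant systems from $E_\gamma$ to $E_\tau$ correspond bijectively to the morphisms $a:P_\tau\to P_\gamma$; see [20, §5.4]. We write $V_D$ for the cokernel of $a$. The following reformulation is standard.

**Lemma 2.2.** *Every invariant system $D$ has a compatibility operator $D_0$, and $\ker D_0/\operatorname{im}D\simeq\operatorname{Ext}^1(V_D,\mathcal E)$.*

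*Proof.* Choose $a_0:P_\kappa\to P_\tau$ with image $\ker a$. By projectivity, every $a':P_{\kappa'}\to P_\tau$ with $aa'=0$ factors through $a_0$, so $a_0$ defines a compatibility operator. Conversely, $a_0$ factors through the morphism attached to any compatibility operator, which therefore also has image $\ker a$. In either case $P_\kappa\to P_\tau\to P_\gamma\to V_D\to0$ is the beginning of a projective resolution. $\square$

We call a module $V$ *acyclic* if $\operatorname{Ext}^i(V,\mathcal E)=0$ for all $i>0$. Extensions of acyclic modules are acyclic. Our aim is to prove that all finitely generated modules are acyclic.

### 2.3 Known solvability theorems

A *Harish-Chandra module* is a finitely generated module with finite $K$-multiplicities. Such a module has finite length [21, §4.2]. We shall use the following four results.

**(A)** *Every Harish-Chandra module is acyclic* (Kashiwara and Schmid [9, 10]; see also [2]).

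**(B)** *If $I\subset\mathbb R^r$ is open and convex, then $C^\infty(I)$ is an injective $\mathbb C[\partial_1,\dots,\partial_r]$-module. The exponential polynomial solutions of a homogeneous system with constant coefficients are dense among its smooth solutions on $I$* (Ehrenpreis, Malgrange and Palamodov; see [7, §7.6]).

**(C)** *Let $Q$ be an elliptic operator with analytic coefficients between bundles of the same rank on a connected noncompact analytic manifold. Let $U$ be an open set whose complement has no compact component. Then every smooth solution of $Qv=0$ on $U$ is a limit in $C^\infty(U)$ of global solutions* (Lax and Malgrange; see [12] and [15, §3.10]).

**(D)** *If $\mathcal F$ is a nuclear Fréchet space, then $\,\cdot\,\hat\otimes\mathcal F$ preserves exact sequences of Fréchet spaces. Spaces of smooth sections and their closed subspaces are nuclear, and $C^\infty(U\times U',E\boxtimes E')=C^\infty(U,E)\hat\otimes C^\infty(U',E')$* (Grothendieck [4]).

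### 2.4 From generic to critical values

The next proposition is our counterpart of the limit argument in [14, §2.4]. Its first hypothesis says that there is no obstruction where $z\neq0$. Its last hypothesis concerns only the critical set $z=0$.

**Proposition 2.3.** *Let $V$ be a module and $z$ a central element of $U(\mathfrak g)$. Assume that*

1. *multiplication by $z$ on $V$ factors through an acyclic module,*
2. *multiplication by $z$ on $V$ is injective,*
3. *$V/zV$ is acyclic.*

*Then $V$ is acyclic.*

*Proof.* Let $i>0$. By (1), $z$ acts by zero on $\operatorname{Ext}^i(V,\mathcal E)$. By (2), there is an exact sequence
$$\operatorname{Ext}^i(V/zV,\mathcal E)\longrightarrow\operatorname{Ext}^i(V,\mathcal E)\xrightarrow{\ z\ }\operatorname{Ext}^i(V,\mathcal E).$$
Its first term vanishes by (3). The zero map is thus injective on $\operatorname{Ext}^i(V,\mathcal E)$. $\square$

## 3 Symmetric spaces of rank one

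In this section $G$ is simple of real rank one. The metric is normalized so that the shortest restricted root has length one, and $\Omega$ is the corresponding Casimir element. On sections of $E_\tau$, it acts as $-\nabla^*\nabla$ plus a parallel self-adjoint endomorphism.

### 3.1 Generic splitting

**Lemma 3.1.** *The module $P_\tau$ is free over $\mathbb C[\Omega]$, and each of its $K$-isotypic components is free of finite rank.*

*Proof.* For the filtration by order, the graded module of $P_\tau$ is $S(\mathfrak p)\otimes\tau^*$. On it, $\Omega$ acts as multiplication by the invariant quadratic form $q$. We have $S(\mathfrak p)=\mathbb C[q]\otimes\mathcal H$, with $\mathcal H$ the harmonic polynomials. Symmetrization therefore gives an isomorphism
$$P_\tau\simeq\mathbb C[\Omega]\otimes\mathcal H\otimes\tau^*$$
compatible with $\Omega$ and $K$. The space $\mathcal H$ embeds in the functions on the unit sphere of $T_oX$, where $o=eK$. As $K$ is transitive on this sphere, $\mathcal H$ has finite $K$-multiplicities, and so does $\mathcal H\otimes\tau^*$. $\square$

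In particular, a finitely generated module annihilated by a non-zero polynomial in $\Omega$ is a Harish-Chandra module. Moreover, the algebra $\mathcal A_\tau=\operatorname{End}(P_\tau)=(P_\tau\otimes\tau)^K$ is free of finite rank over its central subalgebra $\mathbb C[\Omega]$.

**Lemma 3.2.** *The finite-dimensional algebra $\mathcal A_\tau\otimes_{\mathbb C[\Omega]}\mathbb C(\Omega)$ is semisimple.*

*Proof.* Up to the order of products, $\mathcal A_\tau$ is the algebra of invariant operators on $E_\tau$. It is thus stable under the formal adjoint $a\mapsto a^*$. Let $a$ lie in the radical of the localized algebra. After clearing denominators, we may assume $a\in\mathcal A_\tau$. The operator $h=a^*a$ lies in the radical too, so it is nilpotent. As $h$ is formally self-adjoint, $h^{2m}=0$ implies $h^m=0$, by pairing with compactly supported sections. Hence $h=0$, and in the same way $a=0$. $\square$

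In a semisimple algebra, every element $a$ admits an element $b$ with $aba=a$. Apply this in $\mathcal A_{\gamma\oplus\tau}\otimes\mathbb C(\Omega)$, clear denominators and take the relevant block. For every $a:P_\tau\to P_\gamma$, we obtain $b:P_\gamma\to P_\tau$ and a non-zero $z\in\mathbb C[\Omega]$ with
$$aba=za. \tag{3.1}$$
In terms of operators, $DBD=zD$. Thus $z-DB$ factors through $D_0$, and $D(Bg)=zg$ whenever $D_0g=0$. The roots of $z$ are the *critical values*, at which this formula cannot be divided by $z$.

### 3.2 Critical values and cohomology

**Theorem 3.3.** *If $G$ has real rank one, every finitely generated module is acyclic. In particular, every invariant system on $X$ is solvable.*

*Proof.* Let $V$ be finitely generated. Its $\mathbb C[\Omega]$-torsion submodule is finitely generated, hence a Harish-Chandra module, and it is acyclic by (A). We may therefore assume that $V$ is torsion-free.

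Write $V$ as the cokernel of $a:P_\tau\to P_\gamma$, and take $b$ and $z$ as in (3.1). The endomorphism $z-ab$ of $P_\gamma$ vanishes on the image of $a$, so it induces a morphism $V\to P_\gamma$. Followed by the projection onto $V$, this morphism is multiplication by $z$. The module $P_\gamma$ is projective, hence acyclic. Finally, $V/zV$ is a Harish-Chandra module, hence acyclic. Proposition 2.3 applies. $\square$

## 4 Products of rank one spaces and Casimir operators

We turn to $G=G_1\times\dots\times G_r$, with each $G_j$ simple of real rank one. Let $\Omega_j$ be the Casimir element of $G_j$, and put $R=\mathbb C[\Omega_1,\dots,\Omega_r]$. By Lemma 3.1, each $P_\tau$ is free over $R$, with isotypic components of finite rank. The next two subsections concern a single factor, and we omit the index $j$ in them.

### 4.1 Plane waves

Let $G=NAK$ be an Iwasawa decomposition. Write $A=\{a_s\}$, with $s\mapsto a_so$ a unit speed geodesic, and let $\rho$ be the half-sum of the positive restricted roots. We set $s(na_sk)=s$. This is a Busemann function, so
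$$|s(k^{-1}g)|\le d(o,go)\qquad(k\in K,\ g\in G). \tag{4.1}$$

Helgason's inversion formula [6, Ch. III, Theorem 1.3] reads, for $u\in C_c^\infty(X)$,
$$u(go)=\int_K(\Lambda_0u)\big(k,s(k^{-1}g)\big)\,dk,\qquad(\Lambda_0u)(k,s)=c_0\int_{\mathbb R}e^{(i\lambda+\rho)s}\,\tilde u(\lambda,k)\,|c(\lambda)|^{-2}d\lambda. \tag{4.2}$$
Here $\tilde u$ is the Helgason–Fourier transform and $c_0$ is a constant. The function $\tilde u$ and its $k$-derivatives decrease rapidly in $\lambda$, while $|c(\lambda)|^{-2}$ grows polynomially. Hence $\Lambda_0:C_c^\infty(X)\to C^\infty(K\times\mathbb R)$ is continuous.

We extend (4.2) to bundles by the usual device of tensoring with a finite-dimensional representation $F$ of $G$. Let $E$ be the bundle attached to $F|_K$, and let $B_\ell$ be the open ball of radius $\ell$ centred at $o$.

**Lemma 4.1.** *There are a finite-dimensional space $\mathcal V$, a smooth map $\mathcal L:\mathbb R\to\operatorname{End}\mathcal V$, and continuous linear maps*
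$$C_c^\infty(X,E)\xrightarrow{\ \Lambda\ }C^\infty(K\times\mathbb R,\mathcal V)\xrightarrow{\ \Pi\ }C^\infty(X,E)$$
*such that $\Pi\Lambda f=f$ for all $f$, and*
$$\Omega\,\Pi=\Pi\,\big(\partial_s^2-2\rho\,\partial_s+\mathcal L(s)\big). \tag{4.3}$$
*The restriction of $\Pi\Psi$ to $B_\ell$ depends only on the values of $\Psi$ for $|s|<\ell$.*

*Proof.* A section of $E$ is determined by the $F$-valued function $(n,s)\mapsto f(na_s)$. In these coordinates the metric is $ds^2$ plus a left-invariant metric on $N$, the volume is $e^{-2\rho s}dn\,ds$, and the covariant derivative in the $s$-direction is $\partial_s$. Hence
$$\Omega=\partial_s^2-2\rho\,\partial_s+\mathcal L(s),$$
where $\mathcal L(s)$ is a left-invariant differential operator on $F$-valued functions on $N$, depending smoothly on $s$.

Let $\mathcal V$ be the space of $F$-valued functions on $N$ whose components are linear combinations of matrix coefficients of $n\mapsto F(n)^{-1}$. It is finite-dimensional, and it is stable under right translations and under $\operatorname{End}F$. So $\mathcal L(s)$ preserves it.

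For $\psi\in C^\infty(\mathbb R,\mathcal V)$, define a section by $[\psi](na_sk')=F(k')^{-1}\psi(s)(n)$. Put
$$(\Pi\Psi)(g)=\int_K[\Psi(k,\cdot)](k^{-1}g)\,dk.$$
Since $\Omega$ commutes with left translations, (4.3) holds. The last assertion follows from (4.1).

Now let $f\in C_c^\infty(X,E)$. The function $u(go)=F(g)f(g)$ is well defined on $X$, with values in $F$. Set
$$(\Lambda f)(k,s)(n)=F(a_s)^{-1}F(n)^{-1}F(k)^{-1}(\Lambda_0u)(k,s),$$
which belongs to $\mathcal V$ as a function of $n$. If $k^{-1}g=na_sk'$, then
$$[(\Lambda f)(k,\cdot)](k^{-1}g)=F(g)^{-1}(\Lambda_0u)(k,s).$$
Integrating over $K$ and using (4.2), we get $\Pi\Lambda f=f$. $\square$

### 4.2 The wave operator on a bounded interval of time

Fix $\ell>0$, and put $I_\ell=(-\ell-1,\ell+1)$. We use the standard fact that the smooth Cauchy problem for a wave operator on a vector bundle is well posed, with unit speed of propagation [1, §3.2].

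**Proposition 4.2.** *There are continuous linear maps*
$$C^\infty(B_{2\ell+2},E)\xrightarrow{\ \alpha\ }C^\infty(I_\ell\times B_{\ell+1},E)\xrightarrow{\ \beta\ }C^\infty(B_\ell,E)$$
*such that $\beta\alpha$ is the restriction map, and*
$$\alpha\,\Omega=\partial_t^2\,\alpha,\qquad\beta\,\partial_t^2=\Omega\,\beta.$$

*Proof.* Put $\Box=\partial_t^2-\Omega$. Let $\alpha f$ be the solution of $\Box w=0$ with $w=f$ and $\partial_tw=0$ at $t=0$. It is defined for $|t|+d(o,x)<2\ell+2$, hence on $I_\ell\times B_{\ell+1}$. By uniqueness, $\alpha\Omega f=\Omega\alpha f=\partial_t^2\alpha f$.

We next construct a right inverse of $\Box$ that commutes with $\partial_t$. For $\Phi\in C^\infty(I_\ell\times K\times\mathbb R,\mathcal V)$, consider the problem
$$\big(\partial_t^2-\partial_s^2+2\rho\,\partial_s-\mathcal L(s)\big)\Psi=\Phi,\qquad\Psi=\partial_s\Psi=0\ \text{ at }s=0.$$
This is a wave equation in the two variables $(t,s)$, with parameter $k$, and we take $s$ as its time variable. It has a unique smooth solution $\Psi=Q_0\Phi$ on the domain $|t|+|s|<\ell+1$, depending continuously on $\Phi$. The coefficients do not involve $t$, so $Q_0$ commutes with $\partial_t$.

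Choose $\chi\in C_c^\infty(B_{\ell+1})$ equal to $1$ on $B_\ell$. Letting $\Lambda$ and $\Pi$ act for each fixed $t$, define
$$Qw=\Pi\,Q_0\,\Lambda(\chi w).$$
The domain of $Q_0\Phi$ contains all points with $|t|<1$ and $|s|<\ell$. By Lemma 4.1, $Q$ is therefore a continuous map
$$C^\infty(I_\ell\times B_{\ell+1},E)\longrightarrow C^\infty\big((-1,1)\times B_\ell,E\big).$$
It commutes with $\partial_t$. By (4.3), we have $\Box Qw=\Pi\Lambda(\chi w)=w$ on $(-1,1)\times B_\ell$.

For any $w$, the section $w'=w-Q\Box w$ thus satisfies $\Box w'=0$ on $(-1,1)\times B_\ell$. Put $\beta w=w'|_{t=0}$. Then
$$\beta(\partial_t^2w)=(\partial_t^2w')|_{t=0}=\Omega\,\beta w.$$
If $w=\alpha f$, then $\Box w=0$, so $w'=w$ and $\beta w=f|_{B_\ell}$. $\square$

### 4.3 Systems of Casimir operators

We return to the product $X=X_1\times\dots\times X_r$.

**Theorem 4.3.** *For every $\tau$, the $R$-module $C^\infty(X,E_\tau)$ is injective.*

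*Proof.* Since each $G_j$ is linear, $\tau$ is a direct summand of $(F_1\boxtimes\dots\boxtimes F_r)|_K$ for suitable finite-dimensional representations $F_j$ of $G_j$. It suffices to treat the corresponding bundle $E=E_1\boxtimes\dots\boxtimes E_r$.

Let $U_\ell$ be the product of the balls of radius $\ell$ in the factors. Write $\mathcal C(U)=C^\infty(U,E)$ and $I=(I_\ell)^r$. The tensor products of the maps $\alpha_j,\beta_j$ of Proposition 4.2 give
$$\mathcal C(U_{2\ell+2})\xrightarrow{\ \alpha\ }C^\infty(I)\,\hat\otimes\,\mathcal F\xrightarrow{\ \beta\ }\mathcal C(U_\ell),\qquad\mathcal F=\mathcal C(U_{\ell+1}). \tag{4.4}$$
Their composite is the restriction. Both maps are $R$-linear when $\Omega_j$ acts on the middle space by $\partial_{t_j}^2$.

Take a resolution of a finitely generated $R$-module by free modules of finite rank, and let $p$ and $p_0$ be the first two matrices of the dual complex. Given a column $g$ of global sections with $p_0g=0$, we must solve $pu=g$. This will show that $\operatorname{Ext}^1_R(\,\cdot\,,\mathcal C(X))$ vanishes on finitely generated modules, which is Baer's criterion.

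*Step 1: solutions on $U_\ell$.* The ring $\mathbb C[\partial_{t_1},\dots,\partial_{t_r}]$ is free over $\mathbb C[\partial_{t_1}^2,\dots,\partial_{t_r}^2]$. By (B), the dual complex with coefficients in $C^\infty(I)$ is therefore exact in positive degrees. By (D), the same holds with coefficients in $C^\infty(I)\hat\otimes\mathcal F$. Moreover, the kernel of $p$ there is $Z\hat\otimes\mathcal F$, where $Z$ is its kernel with coefficients in $C^\infty(I)$. As $p_0\alpha g=0$, we can write $\alpha g=p\phi$. Then $p(\beta\phi)=g$ on $U_\ell$.

*Step 2: approximation.* We claim that a solution of $pv=0$ on $U_{2\ell+2}$ is, on $U_\ell$, a limit of global solutions.

We have $\alpha v\in Z\hat\otimes\mathcal F$. By (B), $\alpha v$ is a limit of finite sums of elements $e\otimes f$, where $e$ is an exponential polynomial solution and $f=f_1\otimes\dots\otimes f_r$ is a product of sections on the factors. Since $v=\beta\alpha v$ on $U_\ell$, it suffices to approximate $\beta(e\otimes f)$.

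The components of $e$ lie in a space $Y_1\otimes\dots\otimes Y_r$, where each $Y_j\subset C^\infty(I_\ell)$ is finite-dimensional and stable under $\partial_t^2$. Put $b_j(y)=\beta_j(y\otimes f_j)$ for $y\in Y_j$. Then $b_j$ is $\mathbb C[\Omega_j]$-linear, and
$$\beta(e\otimes f)=(b_1\otimes\dots\otimes b_r)\,e.$$
The module $Y_j$ is a direct sum of cyclic modules $\mathbb C[\Omega_j]/(h)$ with $h$ non-constant. Giving $b_j$ on such a summand amounts to giving a solution of the elliptic equation $h(\Omega_j)w=0$ on a ball of $X_j$. The complement of this ball is connected and noncompact. By (C), $b_j$ is thus a limit of restrictions of $\mathbb C[\Omega_j]$-linear maps $\tilde b_j:Y_j\to C^\infty(X_j,E_j)$. The map $\tilde b_1\otimes\dots\otimes\tilde b_r$ is $R$-linear and $pe=0$. So $(\tilde b_1\otimes\dots\otimes\tilde b_r)e$ is a global solution, which proves the claim.

*Step 3: global solutions.* Put $\ell_0=1$ and $\ell_{n+1}=2\ell_n+2$. By Step 1, choose $u_n$ with $pu_n=g$ on $U_{\ell_{n+1}}$. The difference $u_{n+1}-u_n$ solves the homogeneous system on $U_{\ell_{n+1}}$. By Step 2, we may successively correct $u_{n+1}$ by a global solution of the homogeneous system, so that $u_{n+1}-u_n$ has $C^n$-norm at most $2^{-n}$ on the closure of $U_{\ell_{n-1}}$. The sequence $(u_n)$ then converges on compact sets, with all derivatives, to a global solution of $pu=g$. $\square$

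### 4.4 Critical values and cohomology

For $J\subset\{1,\dots,r\}$, we write $G_J$, $K_J$, $X_J$ and $R_J$ for the objects attached to the factors indexed by $J$.

**Theorem 4.4.** *If $G$ is a product of simple groups of real rank one, every finitely generated module is acyclic. In particular, every invariant system between homogeneous vector bundles on $X$ is solvable.*

*Proof.* We argue by induction on the dimension of the support of the module in $\operatorname{Spec}R$. Along an irreducible component of the support, some Casimir operators are constant and the others vary. Lemma 4.5 provides acyclic models for this situation. Lemma 4.6 compares a given module with such a model away from a critical set of smaller dimension. Proposition 2.3 then removes the critical set.

**Lemma 4.5.** *Let $\{1,\dots,r\}=S\sqcup T$. Let $\xi$ be a Harish-Chandra module of $G_S$, $\gamma$ a finite-dimensional representation of $K_T$, and $\mathfrak q$ an ideal of $R_T$. Then $\xi\boxtimes(P_\gamma/\mathfrak qP_\gamma)$ is acyclic.*

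*Proof.* Resolve $\xi$ by modules $P_{\tau_i}$ of $G_S$, and $R_T/\mathfrak q$ by free $R_T$-modules $L_j$ of finite rank. As $P_\gamma$ is free over $R_T$, the complex $P_\gamma\otimes_{R_T}L_\bullet$ resolves $P_\gamma/\mathfrak qP_\gamma$. The outer tensor product of the two resolutions is a projective resolution of our module.

Applying $\operatorname{Hom}(\,\cdot\,,\mathcal E)$ gives the double complex $C_S^\bullet\,\hat\otimes\,C_T^\bullet$, where
$$C_S^i=C^\infty(X_S,E_{\tau_i}),\qquad C_T^j=\operatorname{Hom}_{R_T}\big(L_j,C^\infty(X_T,E_\gamma)\big).$$
The complex $C_S^\bullet$ is exact in positive degrees by (A), and so is $C_T^\bullet$ by Theorem 4.3. Let $Z_S=H^0(C_S^\bullet)$, a closed subspace of $C_S^0$. By (D), the total complex has the cohomology of $Z_S\hat\otimes C_T^\bullet$. By (D) again, this cohomology vanishes in positive degrees. $\square$

**Lemma 4.6.** *Let $\mathfrak q$ be a prime ideal of $R_T$ such that $\mathfrak q\cap\mathbb C[\Omega_j]=0$ for all $j\in T$. Let $W$ be a finitely generated module of $G_T$ with $\mathfrak qW=0$. Then there are $\gamma$, an element $z\in R_T\setminus\mathfrak q$, and morphisms*
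$$W\longrightarrow P_\gamma/\mathfrak qP_\gamma\longrightarrow W$$
*whose composite is multiplication by $z$.*

*Proof.* Write $W$ as the cokernel of $a:P_\tau\to P_\gamma$. Choose representations $\sigma_j$ of $K_j$ such that $\gamma\oplus\tau$ is a direct summand of $\boxtimes_{j\in T}\sigma_j$. Then $a$ is a block of an element of
$$\mathcal A=\operatorname{End}\big(\boxtimes_{j\in T}P_{\sigma_j}\big)=\bigotimes_{j\in T}\mathcal A_{\sigma_j},$$
an algebra which is free of finite rank over $R_T$.

Let $\mathbb K$ be the field of fractions of $R_T/\mathfrak q$. By hypothesis it contains each $\mathbb C(\Omega_j)$. The algebra $\mathcal A\otimes_{R_T}\mathbb K$ is thus the tensor product over $\mathbb K$ of scalar extensions of the algebras of Lemma 3.2. In characteristic zero, both operations preserve semisimplicity.

As in (3.1), we obtain $b:P_\gamma\to P_\tau$ and $z\in R_T\setminus\mathfrak q$ with $aba\equiv za$ modulo $\mathfrak q$. The endomorphism $z-ab$ of $P_\gamma/\mathfrak qP_\gamma$ vanishes on the image of $a$. Since $\mathfrak qW=0$, the quotient of $P_\gamma/\mathfrak qP_\gamma$ by this image is $W$. Hence $z-ab$ induces the first morphism, and the second one is the projection. $\square$

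We can now carry out the induction. For a finitely generated module $V$, let $d(V)$ be the Krull dimension of $R/\operatorname{Ann}_RV$, with $d(0)=-1$. Fix $d\ge0$, and assume the theorem for all modules with $d(V)<d$.

It suffices to show that every non-zero finitely generated $V$ with $d(V)\le d$ contains a non-zero acyclic submodule. Indeed, such a $V$ is Noetherian, so it has a maximal acyclic submodule $V'$. If $V/V'$ were non-zero, the preimage of a non-zero acyclic submodule of $V/V'$ would contradict maximality.

Let $\mathfrak r\subset R$ be maximal among the annihilators of non-zero vectors of $V$. It is a prime ideal, and $\dim R/\mathfrak r\le d$. The submodule
$$V_1=\{v\in V:\mathfrak rv=0\}$$
is non-zero. By maximality, every element of $R\setminus\mathfrak r$ acts injectively on it.

Let $S$ be the set of indices $j$ with $\mathfrak r\cap\mathbb C[\Omega_j]\neq0$. Let $T$ be its complement, and put $\mathfrak q=\mathfrak r\cap R_T$. As $\mathfrak r$ is prime, $\Omega_j$ acts on $V_1$ by a scalar for each $j\in S$. By Lemma 3.1, a non-zero vector of $V_1$ generates a Harish-Chandra module of $G_S$. This module has finite length, so $V_1$ contains an irreducible Harish-Chandra module $\xi$ of $G_S$.

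The space $\operatorname{Hom}_{(\mathfrak g_S,K_S)}(\xi,V_1)$ is a non-zero module of $G_T$. Let $W$ be a non-zero finitely generated submodule of it. By Schur's lemma, the evaluation map embeds
$$V_2=\xi\boxtimes W$$
in $V_1$. If $S$ or $T$ is empty, the corresponding factor is simply taken to be $\mathbb C$.

We check the three hypotheses of Proposition 2.3 for $V_2$, with the element $z$ given by Lemma 4.6.

1. Multiplication by $z$ on $V_2$ factors through $\xi\boxtimes(P_\gamma/\mathfrak qP_\gamma)$, which is acyclic by Lemma 4.5.
2. It is injective, because $z\notin\mathfrak r$ and $V_2\subset V_1$.
3. The quotient $V_2/zV_2$ is annihilated by $\mathfrak r+zR$. Hence $d(V_2/zV_2)<d$, and it is acyclic by the induction hypothesis.

So $V_2$ is acyclic, and the induction is complete. Solvability follows from Lemma 2.2. $\square$

### 4.5 Compact supports and locally symmetric spaces

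Theorem 4.4 has two direct consequences. For the systems attached to Harish-Chandra modules, the second is the type of application developed by Bunke and Olbrich [2].

**Proposition 4.7.** *Let $X$ be a product of rank one spaces, and let $D$ be an invariant system from $E_\gamma$ to $E_\tau$.*

1. *A compactly supported distributional section of $E_\gamma^*$ has the form $D^tu$, with $u$ compactly supported, if and only if it annihilates $\ker D$.*
2. *For every discrete subgroup $\Gamma\subset G$,*
$$(\ker D_0)^\Gamma\big/D\big(C^\infty(X,E_\gamma)^\Gamma\big)\simeq H^1(\Gamma,\ker D).$$

*Proof.* The image of $D$ is $\ker D_0$, so it is closed. The closed range theorem for Fréchet spaces gives (1). For (2), take the cohomology of $\Gamma$ in the exact sequence
$$0\to\ker D\to C^\infty(X,E_\gamma)\to\ker D_0\to0.$$
The action of $\Gamma$ on $X$ is proper, so a partition of unity shows that $H^1(\Gamma,C^\infty(X,E_\gamma))=0$. $\square$

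### 4.6 Example: a coupled system on three factors

Let $X=X_1\times X_2\times X_3$, and let the unknown $u$ be a section of the pull-back of $T^*X_1$. Denote by $\Delta_j=-\Omega_j$ the Hodge Laplacian of the $j$-th factor, and put $a=d_1^*d_1$. Consider the overdetermined, non-elliptic system
$$(a-\Delta_2)u=g_2,\qquad(a-\Delta_3)u=g_3.$$
Its two operators commute and are, up to sign, monic in $\Delta_2$ and $\Delta_3$ respectively. By Lemma 3.1 they form a regular sequence. The only compatibility condition is therefore
$$(a-\Delta_3)g_2=(a-\Delta_2)g_3,$$
and Theorem 4.4 shows that it is sufficient.

Since $a^2=\Delta_1a$, the support of $V_D$ lies in the union of two lines. The table gives the prime ideals that can occur in the induction, with the analytic input used for each.

| Locus | $S$ | Input |
|---|---|---|
| $\Delta_1=\Delta_2=\Delta_3$ | $\varnothing$ | Theorem 4.3 on $X$ |
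| $\Delta_2=\Delta_3=0$ | $\{2,3\}$ | Theorem 4.3 on $X_1$, and (A) on $X_2\times X_3$ |
| a point of either line | $\{1,2,3\}$ | (A) on $X$ |

## 5 Prospects

We have proved the conjecture of [16] when all irreducible factors of $X$ have rank one. We have not proved it for any irreducible space of rank at least two. Proposition 2.3 remains available there, but two ingredients would have to be replaced.

- Theorem 4.3 rests on a tensor product of one-dimensional wave constructions. On an irreducible space of higher rank, it would require a similar construction for the wave system with several time variables.
- On a product, a generic point of the critical set splits into a Harish-Chandra module and a semisimple part, which allows the use of Lemma 4.5. In the irreducible case, one expects families of parabolically induced modules in place of these outer tensor products. One would need a version of (A) that is uniform in the induction parameter.

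Our argument also gives no control on the growth of solutions. It would be of interest to know whether Theorem 4.4 holds for sections of moderate growth, which are the natural setting for automorphic applications.
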